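\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Rs}{\mathsf{R}^\star}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title{Alignment of Correlated Databases:\\ Sharp Thresholds for Every Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of matching two databases of $n$ records, where matched records have joint law $P$ and the correspondence is hidden by a random permutation. The law $P$ may depend on $n$, and we assume only that it has a density $L$ with respect to the product of its marginals. We give a necessary and sufficient condition for matching all but a vanishing fraction of the records: after discarding a set of vanishing probability, the integral operator with kernel $\sqrt{nL}$ must have norm at most $1+o(1)$, and the fourth powers of its singular values must sum to $o(n)$. A positive fraction can be matched if and only if $L=\Omega(n)$ with non-vanishing probability. We also prove that the optimal error never jumps: uniformly in $P$, revealing $o(n)$ true pairs has a vanishing effect on the posterior of any other record. As a consequence, one algorithm, running in time linear in the size of the likelihood matrix, comes within any fixed $\eps$ of the optimal error for every $P$.
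\end{abstract}

\section{Introduction}

Suppose that $n$ pairs of records are drawn independently from a joint law $P$. The first members are stored in one database and the second members in another, which is then shuffled. For which laws $P$ can an observer of the two databases put the pairs back together?

This is the \emph{database alignment problem} \cite{CMK}, known in statistics as re-pairing a broken sample \cite{DFG}. Its \emph{detection} version asks only whether the databases are dependent. Elimelech and Huleihel \cite{EH} analyzed that version for Gaussian records, as a step towards a full understanding of database alignment. Jiao, Wu and Xu \cite{JWX} closed the gap they left in fixed dimension. They also characterized detection for every fixed $P$, through the singular values of the operator with kernel $L=\mathrm dP/\mathrm d(P_X\otimes P_Y)$.

To our knowledge, no general characterization was known for \emph{recovery}. Here $P$ has to vary with $n$, and the known thresholds for matching almost all records take three different forms. For high-dimensional records, the mutual information must exceed $\log n$, to first order \cite{SGE,DCK,WWXY}. For Gaussian records of fixed dimension, the obstruction comes from transpositions of nearby points, and there is no sharp constant \cite{KNW,WWXY}. In the related model with independent edge weights, the obstruction comes from long cycles, and there is a sharp threshold given by a Bhattacharyya coefficient \cite{SSZ,MMX,DWXY}.

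Our main result, Theorem~\ref{th:strong}, is a single necessary and sufficient condition, valid for every sequence of laws with a density. It requires no product structure, geometry or moment assumption, and it covers the critical case. Theorem~\ref{th:weak} does the same for matching a positive fraction of the records. Both lower bounds rest on a change of measure to the null hypothesis of the detection problem, which shows that nearly perfect matchings cannot carry much more weight than perfect ones.

In the second part of the paper we treat the region between the two thresholds. We show that the posterior is stable under small changes in the available information, uniformly in $P$ (Theorem~\ref{th:stab}). This settles the critical case of Theorem~\ref{th:strong}. It also gives an algorithm that is nearly Bayes-optimal for every $P$ and uses $O(n^2)$ operations (Theorem~\ref{th:alg}).

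We close with the related work on which we build. The kernel $\sqrt L$ and the union bound over cycles are due to Cullina, Mittal and Kiyavash \cite{CMK}, who used them for exact recovery over finite alphabets. Proving impossibility by finding many long alternating paths is the strategy of Ding, Wu, Xu and Yang \cite{DWXY}. They close the paths into cycles using independent reserved edges, which databases do not have; we never need to close them. For Gaussian records with $d=\omega(\log n)$, an all-or-nothing transition was proved in \cite{WYFM}. Local approximation of the posterior was obtained for one-dimensional records in \cite{FWY}. Entropy arguments showing that a little side information is harmless at \emph{most} parameter values are well known, see, e.g., \cite{EM}; the content of Theorem~\ref{th:stab} is that there are no exceptional values. Finally, the posterior can be approximated in polynomial time through the permanent \cite{JSV}. Our algorithm uses instead the monomer--dimer recursion \cite{HL} and its correlation decay \cite{BGKNT,LZ}.

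\section{Model Formulation}

\noindent\textbf{Preliminaries and notation.} Logarithms are natural and $h_2$ is the binary entropy function. For a compact operator $T$, we write $\|T\|$ for its norm and $\|T\|_4^4=\operatorname{tr}(TT^*)^2$. Among integral operators with non-negative kernels, both quantities are monotone in the kernel. We call the records of the first database \emph{rows} and those of the second \emph{columns}.

\medskip
\noindent\textbf{Probabilistic model.} Let $P$ be a law on a product of standard Borel spaces, with marginals $P_X,P_Y$, and assume $P\ll P_X\otimes P_Y$. Put
\[
L\triangleq\frac{\mathrm dP}{\mathrm d(P_X\otimes P_Y)},\qquad W\triangleq \frac Ln .
\]
Let $(X_i,Y_i)$, $i\ge1$, be i.i.d.\ with law $P$. The observer knows $P$, sees $X_1,\dots,X_n$, and sees $Y_1,\dots,Y_n$ in a uniformly random order. We generate this order by attaching an independent uniform label to each $Y_i$ and sorting. The $Y_i$ are then distinct, and the observation amounts to $X_1,\dots,X_n$ and the \emph{set} $\{Y_1,\dots,Y_n\}$.

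\medskip
\noindent\textbf{Problem formulation.} An estimator returns a guess $\hat Y_i$ for each row. Let $p$ be the posterior law of $Y_1$. By symmetry, the Bayesian risk is
\[
\Rs_n\triangleq\inf_{\hat Y}\frac1n\sum_{i=1}^n\pr[\hat Y_i\ne Y_i]=1-\E\max_y p(y).
\]
We write $\Rs_b$ for the risk with $b$ pairs drawn from the same $P$.

\begin{definition}
A sequence $P=P^{(n)}$, with $n\to\infty$, admits \emph{strong recovery} if $\Rs_n\to0$, and \emph{weak recovery} if $\limsup\Rs_n<1$.
\end{definition}

Neither notion changes if the estimator must be a bijection, since a matching drawn from the posterior has accuracy $\E\sum_yp(y)^2\ge(1-\Rs_n)^2$.

\section{Phase Transitions for General Distributions}

\noindent\textbf{Thresholds.} For a measurable set $B$ of pairs $(x,y)$, define $T_B:L^2(P_Y)\to L^2(P_X)$ by
\[
(T_B\psi)(x)\triangleq\int\sqrt{nL(x,y)}\,\Ind_B(x,y)\,\psi(y)\,P_Y(\mathrm dy).
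\]
This operator is Hilbert--Schmidt, with $\operatorname{tr}T_BT_B^*=nP(B)$.

\begin{theorem}[Strong recovery]\label{th:strong}
Strong recovery is possible if and only if there are sets $B_n$ such that
\begin{equation}\label{eq:crit}
P(B_n)\to1,\qquad \limsup_{n\to\infty}\|T_{B_n}\|\le1,\qquad \|T_{B_n}\|_4^4=o(n).
\end{equation}
\end{theorem}

\begin{theorem}[Weak recovery]\label{th:weak}
For every $P$, $n$ and $\eta>0$,
\[
\frac{\eta}{1+\eta}\,P(L\ge\eta n)\;\le\;1-\Rs_n\;\le\;P(L\ge\eta n)+3\sqrt\eta .
\]
Thus weak recovery is possible if and only if $\liminf P(L\ge\eta n)>0$ for some $\eta>0$.
\end{theorem}

In \eqref{eq:crit}, the operator norm controls long cycles of errors and the fourth moment controls short ones. The proof shows that $B_n$ can always be taken to be the intersection of a level set $\{L\ge\eta_nn\}$ with a product set.

\medskip
\noindent\textbf{Between the thresholds.} Let $p^+$ be the posterior of $Y_1$ when the partners of the last $k$ rows are revealed. Let $p^-$ be its posterior when these $k$ rows are hidden, while all columns remain.

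\begin{theorem}[Stability]\label{th:stab}
For every $\eps>0$ there is $\delta\in(0,1)$ such that, for all $P$, all $n$ and all $k\le\delta n$,
\[
\E\|p-p^+\|_1\le\eps,\qquad \E\|p-p^-\|_1\le\eps .
\]
In particular, $0\le\Rs_n-\Rs_{n-k}\le\eps$.
\end{theorem}

\begin{theorem}[A universal algorithm]\label{th:alg}
For every $\eps>0$ there is a randomized algorithm with the following property, for all $P$ and $n$. Given only the values of $L$ on the $n^2$ row--column pairs, it uses at most $C_\eps n^2$ real arithmetic operations and random draws, and estimates the posterior of each row with expected $\ell_1$ error at most $\eps$. Guessing the mode of each estimate has risk at most $\Rs_n+\eps$.
\end{theorem}

\noindent\textbf{Examples.} The following consequences are proved in Appendix~\ref{app:ex}. The first concerns the Gaussian databases of \cite{EH}, in all regimes at once.

\begin{corollary}\label{cor:gauss}
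Let $P$ consist of $d$ independent pairs of standard normal variables with correlation $\rho$, where $d$ and $0<|\rho|<1$ depend arbitrarily on $n$. Put $I=-\frac d2\log(1-\rho^2)$ and $t_n=(I-\log n)/\sqrt{d\rho^2}$. Strong recovery is possible if and only if $t_n\to\infty$, and weak recovery if and only if $\liminf t_n>-\infty$. If $d\to\infty$, then $\Rs_n=\pr[\mathcal N(0,1)>t_n]+o(1)$.
\end{corollary}

The second is a de-anonymization model in which the constant $1$ in \eqref{eq:crit} is decisive.

\begin{corollary}\label{cor:items}
Let $X$ be a list of $m$ items drawn independently from a law $(w_y)$ on a finite set, and let $Y$ be a uniformly chosen entry of $X$. Assume that $m\to\infty$ and $\max_yw_y=O(1/(nm))$. Then strong recovery is possible if and only if $\limsup nm\sum_yw_y^2\le1$.
\end{corollary}

In words, almost everyone can be identified exactly when a leaked item is held by at most one other user on average.

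\section{Lower Bounds via Partial Matchings}

\subsection{Partial matchings and weak recovery}

Let $G$ be a weighted bipartite graph with $a$ rows. Write $W(M)$ for the product of the edge weights of a matching $M$, and put
\[
Z_G(z)\triangleq\sum_M z^{2(a-|M|)}\,W(M),\qquad z\ge0 .
\]
Thus $Z_G(0)$ is the total weight of the matchings that cover all rows. For a set $B$, let $\mathcal I=\{i\le n:(X_i,Y_i)\in B\}$. Let $G_B$ be the graph with rows $(X_i)_{i\in\mathcal I}$ and columns $(Y_j)_{j\in\mathcal I}$, whose edges are the pairs lying in $B$, weighted by $W$.

\begin{lemma}\label{lem:ann}
Let $G$ be either the complete graph with rows $X_1,\dots,X_a$, $a\le n$, columns $Y_1,\dots,Y_n$ and weights $W$, or a graph $G_B$. Then $\E[Z_G(z)/Z_G(0)]\le e^{2zn}$.
\end{lemma}

\begin{proof}
Let $m_j$ be the total weight of the matchings that miss $j$ rows. Let $\E_0$ refer to the law under which all records are independent, with laws $P_X$ and $P_Y$. After shuffling the columns, the data have density $m_0/\E_0m_0$ with respect to this law. In the first case we therefore have
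\[
\E\frac{m_j}{m_0}\le\frac{\E_0m_j}{\E_0m_0}=\binom aj\frac{(n-a)!}{(n-a+j)!}\,n^j\le\frac{n^{2j}}{(j!)^2}.
\]
In the second case, assume $P(B)>0$ and condition on $\mathcal I$. The retained pairs are i.i.d.\ with density $L\Ind_B/P(B)$. The same argument gives the bound $\binom{|\mathcal I|}j(n/P(B))^j/j!$, whose mean is $\binom njn^j/j!\le n^{2j}/(j!)^2$. Finally, $\sum_j(zn)^{2j}/(j!)^2\le e^{2zn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Take an optimal estimator, and call a guessed edge $(X_i,\hat Y_i)$ \emph{light} if its weight is less than $\eta$. Let $N$ be the number of correct light guesses, and let $G$ be the complete graph with $a=n$. Then $2^N$ counts the sets of light guessed edges that lie in the true matching. Summing over matchings $F$ made of light guessed edges,
\[
\E[2^N\mid\text{data}]=\sum_F\frac{W(F)\,Z_{G-V(F)}(0)}{Z_G(0)}\le\frac{Z_G(\sqrt\eta)}{Z_G(0)} .
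\]
The inequality holds because $W(F)\le\eta^{|F|}$ and $F$ is determined by its rows. Lemma~\ref{lem:ann} and Jensen's inequality give $\E N\le 2\sqrt\eta\,n/\log2\le3\sqrt\eta\,n$. The remaining correct guesses number at most $nP(L\ge\eta n)$ on average.

For the other inequality, guess $y$ for the first row with probability proportional to $W(X_1,y)$. Given $(X_1,Y_1)$, the false columns have total weight of mean at most $1$. By Jensen's inequality, the guess is correct with probability at least $\E_P[W/(1+W)]$.
\end{proof}

\subsection{Proof outline}

We now assume $\Rs_n\to0$ and construct the sets in \eqref{eq:crit}. There are three steps.
\begin{enumerate}
\item \textbf{Moderate weights.} The graph of pairs with $W$ of constant order has few short cycles, and its true matching has posterior entropy $o(n)$.
\item \textbf{Long paths.} If the operator expands a pair of bounded functions of non-vanishing mass, this graph has exponentially many families of long alternating paths. Each family gives a partial matching, and together they contradict Lemma~\ref{lem:ann}.
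\item \textbf{Trimming.} If there is no such pair of functions, a fixed-point construction gives the set to discard.
\end{enumerate}

\subsection{Proof of the lower bound}

Throughout this subsection $\Rs_n\to0$. Fix $A>1$, and put $B=\{1/A\le W\le A\}$ and $T=T_B$. Let $M^\star$ be the true perfect matching of $G_B$. By Markov's inequality, almost every section of $B$ has measure at most $A/n$, under $P_X$ or $P_Y$ as appropriate. In particular, $\Delta=|\{j\le n:(X_1,Y_j)\in B\}|$ has bounded second moment. If $\mathcal E$ is the event that the optimal guess for the first row is wrong, Cauchy--Schwarz gives
\begin{equation}\label{eq:deg}
\E[\Delta\Ind_{\mathcal E}]=o(1).
\end{equation}

\begin{lemma}\label{lem:short}
The following hold.
\begin{enumerate}
\item[(a)] $\|T\|_4^4=o(n)$.
\item[(b)] If $F$ is a fixed connected bipartite graph containing a cycle, the expected number of copies of $F$ in $G_B$ is $o(n)$.
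\item[(c)] $\E\log\big(Z_{G_B}(z)/W(M^\star)\big)\le2zn+o(n)$, uniformly in $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t(F)$ be the probability that all edges of $F$ lie in $B$ when its vertices receive independent records.

(a) Let $\mathcal C_j$ be the event that all four pairs in $\{X_1,X_j\}\times\{Y_1,Y_j\}$ lie in $B$. Then $\pr[\mathcal C_j]\ge(n/A)^2t(C_4)$. Exchanging $Y_1$ and $Y_j$ preserves $\mathcal C_j$ and the observation. On $\mathcal C_j$ it changes the density by a factor of at most $A^4$, and it turns a correct guess into a wrong one. Hence $\pr[\mathcal C_j]\le(1+A^4)\pr[\mathcal C_j\cap\mathcal E]$. Summing over $2\le j\le n$ and using \eqref{eq:deg}, we get $t(C_4)=o(n^{-3})$. Finally, $\|T\|_4^4\le A^2n^4t(C_4)$.

(b) The operator with kernel $\Ind_B$ has norm at most $A/n$, so $t(C_{2j})\le(A/n)^{2j-4}t(C_4)$. If $F$ has $v$ vertices, pass to a connected spanning subgraph with one cycle and integrate out the leaves. This gives $t(F)\le(A/n)^{v-4}t(C_4)=o(n^{1-v})$. Now consider placements of $F$ in which $s$ rows share their index with a column. There are $O(n^{v-s})$ of them. Since a shared index must lie in $\mathcal I$, each has probability at most $(An)^st(F)$. The total is $o(n)$.

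(c) Given the data and the vertex set of $G_B$, the posterior probability of $M^\star$ is $W(M^\star)/Z_{G_B}(0)$. So $\E\log(Z_{G_B}(0)/W(M^\star))$ is the conditional entropy of $M^\star$. By subadditivity over rows and Fano's inequality, it is at most $n\big(h_2(\Rs_n)+\E[\Delta\Ind_{\mathcal E}]\big)=o(n)$. Now apply Lemma~\ref{lem:ann} and Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:long}
Fix $\kappa>1$. If functions $0\le\phi,\psi\le1$, depending on $n$, satisfy $T\psi\ge\kappa\phi$ and $T^*\phi\ge\kappa\psi$, then $\E\phi(X_1)+\E\psi(Y_1)\to0$.
\end{lemma}

\begin{proof}
Suppose that the sum is at least $2c>0$ along a subsequence. Then $\langle\phi,T\psi\rangle\ge\max(\E\phi^2,\E\psi^2)\ge c^2$. Let $\ell$ be a large integer, fixed as $n\to\infty$. Below, $C$ and the constants in $O(\cdot)$ depend only on $A,\kappa,c$.

\smallskip
\noindent\emph{A law on paths.} Define a probability law $Q$ by
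\[
\frac{\mathrm dQ}{\mathrm dP}(x,y)=\frac{\phi(x)\psi(y)\Ind_B(x,y)}{\langle\phi,T\psi\rangle\sqrt{W(x,y)}}\le C\phi(x).
\]
Draw $(x_1,y_1)\sim Q$, and then successively $y_{t+1}\sim Q(\cdot\mid x_t)$ and $x_{t+1}\sim Q(\cdot\mid y_{t+1})$. The pairs $(x_t,y_t)$ form a stationary Markov chain. By hypothesis,
\[
Q(\mathrm dy\mid x)\le\frac{\sqrt{nL(x,y)}\,\psi(y)}{\kappa\phi(x)}P_Y(\mathrm dy),\qquad
Q(\mathrm dx\mid y)\le\frac{\sqrt{nL(x,y)}\,\phi(x)}{\kappa\psi(y)}P_X(\mathrm dx).
\]
Put $g=\log W$ and $S_t=\sum_{s<t}\big[g(x_s,y_{s+1})-g(x_{s+1},y_{s+1})\big]$. When these bounds are multiplied, the factors $\phi$ and $\psi$ telescope. So the density $f_t$ of $t$ consecutive pairs with respect to $P^{\otimes t}$ satisfies
\begin{equation}\label{eq:ft}
f_t\le C\,(n/\kappa^2)^{t-1}e^{S_t/2}.
\end{equation}

The chain need not mix, so we control $S_t$ by a forward--backward martingale decomposition, as in \cite{LyZ}. Write $x_1,y_2,x_2,y_3,\dots$ as $v_0,v_1,v_2,\dots$. Let $g_j$ be the value of $g$ on the edge $v_{j-1}v_j$, and let $\bar g(v)$ be the $Q$-conditional mean of $g$ given the endpoint $v$. Then
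\[
2S_{t+1}=\sum_{j=1}^{2t}(-1)^{j-1}\big[g_j-\bar g(v_{j-1})\big]+\sum_{j=1}^{2t}(-1)^{j-1}\big[g_j-\bar g(v_j)\big]+\bar g(v_0)-\bar g(v_{2t}).
\]
The terms of the first sum are martingale differences, and those of the second are martingale differences in reversed time. All are bounded by $2\log A$. By Doob's inequality, $\max_{t\le\ell}|S_t|\le C\sqrt\ell$ with probability at least $1/2$. Call a sequence of $\ell$ pairs with this property \emph{good}.

By \eqref{eq:ft}, there is $D=e^{O(\sqrt\ell)}\ge1$ such that every good sequence with $f_\ell>0$ satisfies
\begin{equation}\label{eq:block}
n^{-t}f_t\le\frac{D\kappa^{-2t}}n\ \text{ on each block of $t$ consecutive pairs},\qquad
\frac{\prod_{s<\ell}W(x_s,y_{s+1})}{\prod_{s\le\ell}W(x_s,y_s)}\ge\frac1D .
\end{equation}

\smallskip
\noindent\emph{Paths in the sample.} For distinct indices $\bi=(i_1,\dots,i_\ell)$, let $w(\bi)$ be the value of $n^{-\ell}f_\ell\Ind_{\rm good}$ at the pairs $(X_{i_s},Y_{i_s})_{s\le\ell}$. If $w(\bi)>0$, then $Y_{i_1}X_{i_1}Y_{i_2}\cdots Y_{i_\ell}X_{i_\ell}$ is an alternating path in $G_B$. Put
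\[
\Sigma_1=\sum_\bi w(\bi),\qquad \Sigma_2=\sum_{\bi\cap\bj\ne\emptyset}w(\bi)w(\bj).
\]
Then $\frac12-o(1)\le\E\Sigma_1\le1$.

Consider two intersecting paths. If their union is a tree, their common indices form one block, which is consecutive and in the same order in both. There are at most $\ell^3$ choices for its length $t$ and its two positions. Fix these and $\bi$, drop the requirement that $\bj$ be good, and sum and integrate over the new indices of $\bj$. By stationarity the result is at most $n^{-t}f_t$ evaluated on the block, which is at most $D/n$. Pairs whose union contains a cycle contribute $o(n)(D/n)^2$, by Lemma~\ref{lem:short}(b). Hence
\[
\operatorname{Var}\Sigma_1\le\E\Sigma_2\le(\ell^3D+o(1))/n .
\]
For large $n$, with probability at least $1/2$, we therefore have $\Sigma_1\ge1/3$ and $\Sigma_2\le4\ell^3D/n$.

\smallskip
\noindent\emph{Packing the paths.} On this event, consider the probability measure $w/\Sigma_1$. Its atoms have mass at most $3D\kappa^{-2\ell}/n$. Two independent draws intersect with probability at most $D'/n$, where $D'=36\ell^3D$. Keep the paths that meet an independent draw with probability at most $2D'/n$. They have total mass at least $1/2$.

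Let $m=\lfloor n/(8D')\rfloor$. After fewer than $m$ kept paths have been chosen, the kept paths disjoint from them have mass at least $1/4$, and so they number at least $n\kappa^{2\ell}/(12D)$. Since $m!\le n^m$, there are at least $(\kappa^{2\ell}/(12D))^m$ families of $m$ disjoint good paths.

Switching $M^\star$ along such a family gives a matching that misses $m$ rows. By \eqref{eq:block} its weight is at least $D^{-m}W(M^\star)$, and distinct families give distinct matchings. Take $z=m/n=e^{-O(\sqrt\ell)}$. Then, with probability at least $1/2$,
\[
\log\frac{Z_{G_B}(z)}{W(M^\star)}\ge m\big(2\ell\log\kappa-O(\sqrt\ell)\big).
\]
The left side is always non-negative, and by Lemma~\ref{lem:short}(c) its mean is at most $2m+o(n)$. Since $m/n$ tends to a positive constant, this is a contradiction when $\ell$ is large.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:strong}]
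Fix $\kappa>1$. For $0<\eta<1$, iterate the monotone map
\[
(\phi,\psi)\mapsto\big(\min\{1,\eta+T\psi/\kappa\},\ \min\{1,\eta+T^*\phi/\kappa\}\big)
\]
starting from $(1,1)$. The iterates decrease to a fixed point $(\phi_\eta,\psi_\eta)$, with both functions at least $\eta$. As $\eta\downarrow0$, these fixed points decrease to a pair satisfying the hypothesis of Lemma~\ref{lem:long}. We can therefore choose $\eta=\eta_n$ with $\E\phi_\eta+\E\psi_\eta\to0$.

The product set $V=\{\phi_\eta<1\}\times\{\psi_\eta<1\}$ then has $P(V)\to1$. Moreover, $T_{B\cap V}\psi_\eta\le\kappa\phi_\eta$ and $T_{B\cap V}^*\phi_\eta\le\kappa\psi_\eta$. Schur's test gives $\|T_{B\cap V}\|\le\kappa$.

It remains to treat the extreme weights. For $H=\{W>A\}$ we have $\langle\phi,T_H\psi\rangle=\E_P[\phi\psi W^{-1/2}\Ind_H]$ for all $\phi,\psi$. So $\|T_H\|\le A^{-1/2}$ by Cauchy--Schwarz, and $\|T_H\|_4^4\le n/A$. Theorem~\ref{th:weak} gives $P(W<1/A)\le3A^{-1/2}+\Rs_n$. Using also Lemma~\ref{lem:short}(a), the set $B'=\{W\ge1/A\}\cap V$ satisfies
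\[
P(B')\ge1-3A^{-1/2}-o(1),\qquad\|T_{B'}\|\le\kappa+A^{-1/2},\qquad\|T_{B'}\|_4^4\le n/A+o(n).
\]
Letting $A\to\infty$ and $\kappa\downarrow1$ slowly enough gives \eqref{eq:crit}.
\end{proof}

\section{Stability and Upper Bounds}

For $a,b\ge1$, let
\[
\G_{a,b}=\sigma\big(X_1,\dots,X_a,\ \{Y_1,\dots,Y_b\},\ Y_{b+1},Y_{b+2},\dots\big),
\]
and let $\G^-_{a,b}$ be defined in the same way without $X_1$. These $\sigma$-fields increase with $a$ and decrease with $b$. Let $p_{a,b}$ and $q_{a,b}$ be the conditional laws of $Y_1$ given $\G_{a,b}$ and $\G^-_{a,b}$. Each is a martingale along any increasing chain of its $\sigma$-fields. In this notation $p=p_{n,n}$, $p^+=p_{n,n-k}$ and $p^-=p_{n-k,n}$. Also $p_{a,b}=p_{b,b}$ when $a\ge b$.

Bayes' rule gives $p_{a,b}(y)=L(X_1,y)q_{a,b}(y)/N_{a,b}$. The normalizer $N_{a,b}$, as a function of $X_1$, is the conditional density of $X_1$ given $\G^-_{a,b}$ with respect to $P_X$. Hence, for any $\G^-_{a,b}$-measurable function $f$ on finitely many of the columns,
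\begin{equation}\label{eq:bayes}
\E\sum_y\frac{L(X_1,y)\,|f(y)|}{N_{a,b}}\le\E\|f\|_1 .
\end{equation}

\subsection{Strongly Rayleigh sets}

A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. A random $K$-element subset $S$ of a finite set is \emph{strongly Rayleigh} if $\E\prod_{y\in S}t_y$ is stable. We use three known facts.
\begin{enumerate}
\item[(F1)] The stable polynomials, together with zero, are closed under the operators $\sum_y\ell_y\partial_y$ with $\ell_y\ge0$, under increasing affine changes of a variable, and under setting a variable to a real value \cite{BBL}. In particular, $S\setminus\{v\}$ is strongly Rayleigh given $v\in S$.
\item[(F2)] A multi-affine stable polynomial $g$ satisfies $\partial_yg\,\partial_ug\ge g\,\partial_y\partial_ug$ at every real point \cite[Theorem 5.6]{Br}.
\item[(F3)] For disjoint sets $R,R'$, we have $\pr[R\cup R'\subset S]\le\pr[R\subset S]\,\pr[R'\subset S]$ \cite[Theorem 4.9]{BBL}.
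\end{enumerate}

Let $a\le b$. Given $\G^-_{a,b}$, the set $S=\{Y_1,Y_{a+1},\dots,Y_b\}$ has generating polynomial proportional to
\[
\prod_{i=2}^a\Big(\sum_yL(X_i,y)\partial_y\Big)\prod_yt_y,
\]
where $y$ ranges over $\{Y_1,\dots,Y_b\}$. So it is strongly Rayleigh, of size $K=b-a+1$. Its elements are in uniformly random order. Therefore $q_{a,b}(y)=\pr[y\in S\mid\G^-_{a,b}]/K$, and lowering $b$ by one reveals a uniformly chosen element of $S$. In the same way, $\{Y_{a+1},\dots,Y_b\}$ is strongly Rayleigh given $\G_{a,b}$.

For any strongly Rayleigh $K$-set, put $\pi_y=\pr[y\in S]$ and $q(y)=\pi_y/K$, and ignore elements with $\pi_y=0$. Put $c_{yy}=1$, and $c_{yu}=1-\pr[y,u\in S]/(\pi_y\pi_u)$ for $y\ne u$. By (F3) and $|S|=K$,
\begin{equation}\label{eq:sum}
0\le c_{yu}\le1,\qquad\sum_u\pi_uc_{yu}=1 .
\end{equation}
For a fixed set $\T$ and $0<\theta\le1$, define
\[
\beta_\theta=\sum_{y\in\T}q(y)\sum_u\pi_uc_{yu}^{1+\theta}.
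\]
By \eqref{eq:sum} and Jensen's inequality, $\beta_1\le\beta_\theta\le\beta_1^\theta$. The next lemma, proved in Appendix~\ref{app:sr}, shows that weak correlations stay weak as elements are revealed.

\begin{lemma}\label{lem:sr}
Let $K\ge2$ and reveal a uniformly chosen element of $S$. Let primes refer to the conditional law of the remaining set. Then, for a universal constant $C$:
\begin{enumerate}
\item[(a)] $\pi'_y\le\pi_y$, and $\sum_{y\in\T}\E(q'(y)-q(y))^2/q(y)\le4\beta_1/K$;
\item[(b)] $\E\sqrt{q'(y)}\le\sqrt{q(y)}\,\big(1+K^{-2}-\frac1{8K}\sum_u\pi_uc_{yu}^2\big)$;
\item[(c)] $\E\beta'_\theta\le(1+C/K)\beta_\theta+C2^{-1/\theta}/K$.
\end{enumerate}
\end{lemma}

\subsection{Proof of stability}

We shall find $a\le n-k$ and $b\ge n$ for which $p_{a,b}$ is close to $p_{a,a}$. Lemma~\ref{lem:sr} will handle the columns with $q_{a,b}(y)=O(1/n)$, until few unmatched columns remain hidden. The next two lemmas handle the other columns and the last steps.

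\begin{lemma}\label{lem:heavy}
For $a\le b'\le b$ and $\lambda>0$,
\[
\E\sum_{y:\,q_{a,b}(y)>\lambda}|p_{a,b}(y)-p_{a,b'}(y)|\le\frac2{a\lambda}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $b'=a$. Condition on $\G_{a,b}$, write $x=X_1$, and put $K=b-a+1$. Let $Z$ be the total weight of the matchings covering all $a$ rows. Let $Z_x,Z_y,Z_{xy}$ be the same quantity after deleting the indicated vertices. Then
\[
p_{a,b}(y)=W(x,y)\frac{Z_{xy}}Z,\qquad Kq_{a,b}(y)=\frac{Z_{xy}}{Z_x},\qquad \nu(y)\triangleq\pr[y\text{ is unmatched}\mid\G_{a,b}]=\frac{Z_y}Z .
\]

Let $M,M'$ be independent posterior samples, with sets of unmatched columns $H,H'$. The component of $x$ in $M\cup M'$ is a path or a cycle, where a doubled edge counts as a cycle. Exchanging $M$ and $M'$ on a cycle preserves the weight and both $H$ and $H'$. So only paths contribute to $\pr[xy\in M\mid H]-\pr[xy\in M'\mid H']$. These two terms are independent copies of $p_{a,a}(y)$, whose mean is $p_{a,b}(y)$. Hence
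\[
\E\big[|p_{a,b}(y)-p_{a,a}(y)|\ \big|\ \G_{a,b}\big]\le2\,\pr[xy\in M,\ x\text{ lies on a path}\mid\G_{a,b}].
\]

On the last event, delete $xy$ from $M$, which cuts the path in two. Exchange the matchings on the piece containing $y$. The first matching now covers all rows except $x$, and the second covers all rows and avoids $y$. This map is injective, so the event has probability at most
\[
\frac{W(x,y)Z_xZ_y}{Z^2}=\frac{p_{a,b}(y)\,\nu(y)}{Kq_{a,b}(y)} .
\]
Finally, by symmetry of the rows, $\E\sum_yp_{a,b}(y)\nu(y)=\E\nu(Y_1)=a^{-1}\E\sum_{i\le a}\nu(Y_i)\le K/a$.
\end{proof}

\begin{lemma}\label{lem:last}
For positive integers $a_0,w,r$, there is $a\in(a_0,a_0+w]$ with
\[
\E\|p_{a,a+r}-p_{a,a}\|_1\le\Big(\frac2w\log\binom{w+r}r\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h(a,b)=H(Y_1\mid\G_{a,b})$ and $e(a)=H(\{Y_{a+1},\dots,Y_{a+r}\}\mid\G_{a,a+r})$. Expand $H(Y_1,\dots,Y_a\mid\G_{a,a+r})$ by the chain rule, either directly or after first revealing the unmatched set. This gives $\sum_{j\le a}h(j,j+r)=e(a)+\sum_{j\le a}h(j,j)$. Thus
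\[
e(a)-e(a-1)=h(a,a+r)-h(a,a)=\E\,d_{\sf KL}(p_{a,a}\|p_{a,a+r}).
\]
By Pinsker's inequality, it suffices to show that $e(a_0+w)-e(a_0)\le\log\binom{w+r}r$.

Let $b=a_0+w+r$, $R'=\{Y_{a_0+1},\dots,Y_{a_0+w}\}$ and $R=\{Y_{a_0+w+1},\dots,Y_b\}$. For a set $F$ of columns, let $\mu(F)=\pr[F\subset R\cup R'\mid\G_{a_0,b}]$. Then
\[
e(a_0+w)\le H(R\mid\G_{a_0,b})=\log\binom{w+r}r-\E\log\mu(R).
\]
On the other hand, by (F3),
\[
e(a_0)=H(R\mid\G_{a_0,b},R')=-\E\log\frac{\mu(R\cup R')}{\mu(R')}\ge-\E\log\mu(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
We use parameters $A>1$, $\theta\in(0,1]$, a negative power of two $\zeta$, and an integer $J\ge\log_2(1/\zeta)$. Put $\delta=2^{-2J-1}$ and let $1\le k\le\delta n$.

\smallskip
\noindent\emph{Choice of a scale.} For $b\le2n$, let $F(a,b)=\E\sum_y\sqrt{q_{a,b}(y)/n}\in[0,2]$. By concavity, $F$ decreases in $a$ and increases in $b$. By telescoping, one of the $J$ values $w=2^{J+i}k$, $0\le i<J$, satisfies
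\[
F(n-2w,n+2w)-F(n-w,n+w)\le2/J .
\]
Note that $2w\le n/2$. Put $r=\zeta w$, which is an integer. Lemma~\ref{lem:last} gives $a\in(n-2w,n-w]$ with
\begin{equation}\label{eq:e1}
\E\|p_{a,a+r}-p_{a,a}\|_1\le\sqrt{2\zeta\log(2e/\zeta)} .
\end{equation}
By monotonicity, $F(a,n+2w)-F(a,n+w)\le2/J$. So some $b\in(n+w,n+2w]$ has $F(a,b)-F(a,b-1)\le2/(Jw)$. Here $K=b-a+1$ lies in $[2w,4w]$.

Let $\T=\{y:q_{a,b}(y)\le A/n\}$, and keep this set fixed from now on. On $\T$ we have $\sqrt{q_{a,b}/n}\ge q_{a,b}/\sqrt A$. Lemma~\ref{lem:sr}(b) therefore gives
\[
\frac{\E\beta_1}{8K\sqrt A}-\frac2{K^2}\le\frac2{Jw},\qquad\text{and so}\qquad\E\beta_1\le\frac{72\sqrt A}J .
\]

\smallskip
\noindent\emph{Propagation.} Lower the second index from $b$ to $a+r$, one step at a time. The size $K'$ of the hidden set falls from $K$ to $r+1$. So $K/K'\le4/\zeta$ throughout, and the sum of $1/K'$ over the steps is at most $\log(4/\zeta)$. By Lemma~\ref{lem:sr}(c), at every step
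\[
\E\beta_1\le\E\beta_\theta\le C_\zeta\,\xi,\qquad\text{where }\ \xi\triangleq(72\sqrt A/J)^\theta+2^{-1/\theta}.
\]
Here and below, $C_\zeta$ depends only on $\zeta$. By Lemma~\ref{lem:sr}(a), every intermediate law is at most $(4/\zeta)q_{a,b}$. The variance bound in the same lemma and orthogonality of martingale increments now give
\[
\E\sum_{y\in\T}\frac{(q_{a,a+r}(y)-q_{a,b}(y))^2}{q_{a,b}(y)}\le C_\zeta\,\xi .
\]
By Cauchy--Schwarz, $\E\sum_{\T}|q_{a,b}-q_{a,a+r}|\le\sqrt{C_\zeta\xi}$.

\smallskip
\noindent\emph{Conclusion.} Write $p_0=p_{a,b}$, $p_1=p_{a,a+r}$ and $\gamma=N_{a,b}/N_{a,a+r}$. Applying \eqref{eq:bayes} at $(a,a+r)$ gives $\E\sum_\T|\gamma p_0-p_1|\le\sqrt{C_\zeta\xi}$. Since $p_0$ and $p_1$ both have mass one,
\[
|\gamma-1|\,p_0(\T)\le\sum_\T|\gamma p_0-p_1|+\sum_{\T^c}|p_0-p_1| .
\]
Hence $\|p_0-p_1\|_1$ is at most twice the right side. By Lemma~\ref{lem:heavy} and $a\ge n/2$, the sum over $\T^c$ has mean at most $4/A$. With \eqref{eq:e1},
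\[
\E\|p_{a,b}-p_{a,a}\|_1\le\sqrt{2\zeta\log(2e/\zeta)}+8/A+2\sqrt{C_\zeta\xi}.
\]
Choose $\zeta$ and $A$, then $\theta$, and then $J$, so that this is at most $\eps/2$. These choices depend only on $\eps$. Finally,
\[
\G_{a,b}\subset\G_{n-k,n}\subset\G_{n,n}\subset\G_{n,n-k}\subset\G_{n,a},\qquad p_{n,a}=p_{a,a}.
\]
By Jensen's inequality, each of $p^-,p,p^+$ is within $\eps/2$ of $p_{a,b}$ in expected $\ell_1$ distance.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:strong}]
Let $B=B_n$ satisfy \eqref{eq:crit}. Fix $\eps>0$, take $\delta$ from Theorem~\ref{th:stab}, and put $k=\lfloor\delta n/2\rfloor$ and $m=n-k$. In the problem with $b$ pairs, let $U_b$ specify which rows and which columns belong to pairs outside $B$. By the chain rule and symmetry,
\[
\sum_{b=m-k+1}^mI(Y_1;U_b\mid\G_{b,b})=\sum_{b=m-k+1}^mI(Y_b;U_m\mid\G_{m,b})\le H(U_m\mid\G_{m,m})\le2m\,h_2(P(B^c)).
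\]
The right side is $o(n)$. By Pinsker's inequality, there is $b\in(n-2k,n-k]$ for which knowing $U_b$ lowers the optimal risk by only $o(1)$.

Given $U_b$, match the remaining rows and columns by maximum weight, using only edges in $B$. Every error lies on an alternating cycle whose false edges have a product of weights at least that of its true edges. For a given cycle through $j$ pairs, apply Markov's inequality to the square root of the ratio of the two products, as in \cite{CMK}. This bounds its probability by $n^{-j}\operatorname{tr}(T_BT_B^*)^j$. There are at most $b^j/j$ such cycles, so the expected number of errors among these rows is at most
\[
\sum_{j\ge2}\Big(\frac bn\Big)^j\operatorname{tr}(T_BT_B^*)^j\le\|T_B\|_4^4\sum_{j\ge0}\Big(\frac bn\|T_B\|^2\Big)^j=o(n).
\]
Thus $\Rs_b\to0$. Theorem~\ref{th:stab} gives $\limsup\Rs_n\le\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
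Take $\delta$ from Theorem~\ref{th:stab} for $\eps/2$. If $n<2/\delta$, compute the posterior exactly. Otherwise put $k=\lfloor\delta n\rfloor$, and cover the rows by $O(1/\delta)$ batches of size $k$. We describe the computation for one batch. By symmetry, we may assume that it consists of row $1$ and the last $k-1$ rows, and analyze row $1$.

Let $G$ be the graph of the other $n-k$ rows and all $n$ columns, with weights $W$. Let $\mu_z(y)$ be the probability that column $y$ is unmatched under the law on matchings with normalizer $Z_G(z)$. Then $\mu_0=kq_{n-k+1,n}$. From $G$ alone we compute an estimate $\hat\mu\ge0$ of $\mu_0$. For each row $i$ in the batch we output
\[
\hat p_i(y)\propto L(X_i,y)\,\hat\mu(y),
\]
with an arbitrary output if the right side vanishes. By \eqref{eq:bayes}, $\E\|\hat p_1-p_{n-k+1,n}\|_1\le\frac2k\E\|\hat\mu-\mu_0\|_1$. In view of Theorem~\ref{th:stab}, it suffices to make $\E\|\hat\mu-\mu_0\|_1/n$ smaller than any prescribed constant.

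We give deleted columns the value zero. Deleting one vertex $v$ then changes $\mu_z$ by at most $2$ in $\ell_1$; for $z=0$ we use this only when $v$ is a row. To see it, take independent matchings of $G$ and $G-v$. They can be exchanged on any component of their union that avoids $v$, so such components contribute nothing to the difference. The component of $v$ is a path starting at $v$, and at most one other vertex on it is unmatched in either matching.

\smallskip
\noindent\emph{Step 1: a small $z>0$.} Given the set $R$ of unmatched rows, the matching has the $z=0$ law on $G-R$. By Lemma~\ref{lem:ann}, $\E4^{|R|}\le\E[Z_G(2z)/Z_G(0)]\le e^{4zn}$. Hence $\E\|\mu_z-\mu_0\|_1\le2\E|R|\le6zn$.

\smallskip
\noindent\emph{Step 2: bounded degrees.} For each vertex, add up all incident weights except the largest. This sum has mean at most $1$, because it is at most the total weight of the false edges. Delete the vertices at which it exceeds $D_1$. The expected cost is at most $4n/D_1$.

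For $D_2>D_1$, the remaining edges of weight above $D_2$ are disjoint. The law gives a factor $z$ to each unmatched vertex, and in this normalization deleting a vertex multiplies the partition function by at most $1/z$. Expanding at the two endpoints of such an edge shows that it is absent with probability at most $(z+D_1/z)^2/D_2$. When it is absent, its endpoints are matched to at most two other vertices. So deleting both endpoints changes $\mu_z$ by at most $5(z+D_1/z)^2/D_2$. Do this for each of the at most $n$ such edges in turn. All weighted degrees are now at most $D=D_1+D_2$.

\smallskip
\noindent\emph{Step 3: the recursion.} Let $zr_v(G)$ be the probability that $v$ is unmatched in $G$. Expanding at $v$ gives the recursion of \cite{HL},
\[
r_v(G)=\Big(z+\sum_uW_{vu}\,r_u(G-v)\Big)^{-1}\in[r_0,1/z],\qquad r_0=(z+D/z)^{-1}.
\]
In logarithmic coordinates it contracts the supremum norm by a factor $1-zr_0$. Truncating it at depth $t$, with boundary value $1/z$, therefore changes $\log r_v$ by at most $(1-zr_0)^t\log(1/(zr_0))$.

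Evaluate the truncated recursion by sampling. At each call, estimate the sum from $s$ neighbors drawn with probabilities proportional to $W_{vu}$, counting vertices already removed in the recursion as zero. The worst-case mean absolute error $e_j$ at depth $j$ satisfies $e_0=0$ and $e_j\le Dz^{-2}\big(e_{j-1}+1/(z\sqrt s)\big)$.

Choosing $z,D_1,D_2,t,s$ in this order, depending only on $\eps$, gives the required accuracy. Each column needs a bounded number of draws, and each draw takes $O(n)$ operations. The statement on the risk follows from $\max_yp(y)-p(\arg\max\hat p_1)\le\|p-\hat p_1\|_1$.
\end{proof}

\section{Conclusion and Outlook}

We have characterized strong and weak recovery for every sequence of pair distributions with a density. We have also shown that the optimal risk has no jumps and can be approached in time linear in the size of the likelihood matrix. Two questions remain open.
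\begin{enumerate}
\item Our criterion allows $o(n)$ errors. Is there an equally general criterion for recovering the permutation exactly?
\item The $\delta$ that we obtain in Theorem~\ref{th:stab} is extremely small, so the constant $C_\eps$ in Theorem~\ref{th:alg} is impractical. Can $\delta$ be taken polynomial in $\eps$?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BGKNT} M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali, ``Simple deterministic approximation algorithms for counting matchings,'' STOC, 2007.
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, ``Negative dependence and the geometry of polynomials,'' \emph{J. Amer. Math. Soc.}, 2009.
\bibitem{Br} P. Br\"and\'en, ``Polynomials with the half-plane property and matroid theory,'' \emph{Adv. Math.}, 2007.
\bibitem{CMK} D. Cullina, P. Mittal and N. Kiyavash, ``Fundamental limits of database alignment,'' ISIT, 2018.
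\bibitem{DCK} O. E. Dai, D. Cullina and N. Kiyavash, ``Gaussian database alignment and Gaussian planted matching,'' arXiv:2307.02459.
\bibitem{DFG} M. H. DeGroot, P. I. Feder and P. K. Goel, ``Matchmaking,'' \emph{Ann. Math. Statist.}, 1971.
\bibitem{DWXY} J. Ding, Y. Wu, J. Xu and D. Yang, ``The planted matching problem: sharp threshold and infinite-order phase transition,'' \emph{Probab. Theory Related Fields}, 2023.
\bibitem{EM} A. El Alaoui and A. Montanari, ``On the computational tractability of statistical estimation on amenable graphs,'' arXiv:1904.03313.
\bibitem{EH} D. Elimelech and W. Huleihel, ``Detection of correlated random vectors,'' arXiv:2401.13429.
\bibitem{FWY} Z. Fan, T. L. H. Wee and K. Y. Yang, ``Bayesian inference of planted matchings: Local posterior approximation and infinite-volume limit,'' arXiv:2603.08542.
\bibitem{HL} O. J. Heilmann and E. H. Lieb, ``Theory of monomer-dimer systems,'' \emph{Comm. Math. Phys.}, 1972.
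\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, ``A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries,'' \emph{J. ACM}, 2004.
\bibitem{JWX} S. Jiao, Y. Wu and J. Xu, ``The broken sample problem revisited: Proof of a conjecture by Bai-Hsing and high-dimensional extensions,'' arXiv:2503.14619.
\bibitem{KNW} D. Kunisky and J. Niles-Weed, ``Strong recovery of geometric planted matchings,'' SODA, 2022.
\bibitem{LZ} M. Lelarge and H. Zhou, ``Sublinear-time algorithms for monomer-dimer systems on bounded degree graphs,'' arXiv:1208.3629.
\bibitem{LyZ} T. J. Lyons and W. Zheng, ``A crossing estimate for the canonical process on a Dirichlet space and a tightness result,'' \emph{Ast\'erisque}, 1988.
\bibitem{MMX} M. Moharrami, C. Moore and J. Xu, ``The planted matching problem: Phase transitions and exact results,'' \emph{Ann. Appl. Probab.}, 2021.
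\bibitem{SSZ} G. Semerjian, G. Sicuro and L. Zdeborov\'a, ``Recovery thresholds in the sparse planted matching problem,'' \emph{Phys. Rev. E}, 2020.
\bibitem{SGE} F. Shirani, S. Garg and E. Erkip, ``A concentration of measure approach to database de-anonymization,'' ISIT, 2019.
\bibitem{WWXY} H. Wang, Y. Wu, J. Xu and I. Yolou, ``Random graph matching in geometric models: the case of complete graphs,'' COLT, 2022.
\bibitem{WYFM} T. L. H. Wee, K. Y. Yang, Z. Fan and C. Mao, ``Geometric planted matchings in high dimensions: The power of multiple views,'' arXiv:2607.09026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sr}}\label{app:sr}

The revealed element is $v$ with probability $\pi_v/K$, and then
\[
\pi'_y=\pi_y(1-c_{yv}),\qquad q'(y)=\tfrac K{K-1}\,q(y)(1-c_{yv}).
\]
Also $\E c_{yv}=1/K$ and $\E c_{yv}^2=K^{-1}\sum_u\pi_uc_{yu}^2$. This gives (a). Part (b) follows from $\sqrt{1-c}\le1-c/2-c^2/8$ and $\sqrt{K/(K-1)}\,(1-\frac1{2K})\le1+K^{-2}$.

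For (c), let $r_{yuv}=\pr[y,u,v\in S]/(\pi_y\pi_u\pi_v)$ for distinct $y,u,v$, and $r_{yuv}=0$ otherwise. Abbreviate
\[
c=c_{yu},\qquad s=c_{yv}c_{uv},\qquad\tau=(1-c_{yv})(1-c_{uv})-r_{yuv}.
\]
After $v$ is revealed, $\pi'_y\pi'_uc'_{yu}=\pi_y\pi_u\tau$. Hence $\tau\ge0$, and
\begin{equation}\label{eq:triple}
K(K-1)\,\E\beta'_\theta=\sum_{y\in\T}\sum_{u,v}\pi_y\pi_u\pi_v\,\tau\,(c'_{yu})^\theta,
\end{equation}
where terms with $\tau=0$ are zero.

\smallskip
\noindent\emph{A three-point inequality.} We claim that $|\sqrt\tau-\sqrt c|\le\sqrt s$. If two of $y,u,v$ coincide, this holds with equality. Otherwise apply (F2) to the stable polynomial $\E\prod_{i\in\{y,u,v\}}(1+t_i\Ind_{i\in S}/\pi_i)$ at $t_y=t_u=0$ and $t_v=t$. This shows that the quadratic
\[
\big(1+t(1-c_{yv})\big)\big(1+t(1-c_{uv})\big)-(1+t)(1-c+t\,r_{yuv})
\]
is non-negative on the real line. Its constant term is $c$ and its leading coefficient is $\tau$, so its linear coefficient is at most $2\sqrt{c\tau}$. Its value at $t=-1$ is $s$. Thus $s\ge(\sqrt\tau-\sqrt c)^2$.

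It follows that $\tau^{1+\theta}\le16(c^{1+\theta}+s^{1+\theta})$, and that
\begin{equation}\label{eq:taylor}
\tau^{1+\theta}\le c^{1+\theta}+(1+\theta)c^\theta(\tau-c)+17(c^\theta s+s^{1+\theta}).
\end{equation}
For $s\ge c$, inequality \eqref{eq:taylor} follows from $\tau\le4s$. For $s<c$, use $|\tau-c|\le3\sqrt{cs}$ and the inequality $x^{1+\theta}\le1+(1+\theta)(x-1)+(x-1)^2$ at $x=\tau/c$. Moreover, \eqref{eq:sum} and $\sum_v\pi_vr_{yuv}=(K-2)(1-c)$ give
\begin{equation}\label{eq:lin}
\sum_v\pi_v(\tau-c)=\sum_v\pi_vs-2c\le\sum_v\pi_vs .
\end{equation}

\smallskip
\noindent\emph{Degenerate triples.} Put $\eta=2^{-1/\theta}\le1/2$. If $1-c_{uv}<\eta$, then \eqref{eq:sum} for the conditional law gives $\sum_y\pi_y\tau=1-c_{uv}\le2\eta c_{uv}$. So these triples contribute at most $2\eta K$ to \eqref{eq:triple}. The same holds for the triples with $1-c_{yv}<\eta$.

\smallskip
\noindent\emph{Other triples.} By convexity, $(1-x)^{-\theta}\le1+2x$ on $[0,1-\eta]$. For the remaining triples, therefore,
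\[
\tau(c'_{yu})^\theta=\frac{\tau^{1+\theta}}{(1-c_{yv})^\theta(1-c_{uv})^\theta}\le\tau^{1+\theta}(1+4c_{yv}+4c_{uv}).
\]
Fix $y$, put $b_y=\sum_u\pi_uc_{yu}^{1+\theta}$, and sum the right side over all $u,v$ with weights $\pi_u\pi_v$. By the bounds above and \eqref{eq:lin}, the result is at most $Kb_y$ plus a universal constant times the weighted sum of
\[
c^\theta s+s^{1+\theta}+c^{1+\theta}(c_{yv}+c_{uv}).
\]
Now $c^\theta s\le(c_{yu}^{1+\theta}+c_{yv}^{1+\theta})c_{uv}$ and $s^{1+\theta}\le c_{yv}^{1+\theta}c_{uv}$. So by \eqref{eq:sum}, this weighted sum is at most $5b_y$. Summing over $y\in\T$ with weights $\pi_y$, we obtain $K(K-1)\E\beta'_\theta\le(K+C)K\beta_\theta+4\eta K$, which proves (c).\qed

\section{Proofs of Corollaries~\ref{cor:gauss} and \ref{cor:items}}\label{app:ex}

Let $T$ be the operator with no pairs discarded.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
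Under $P$ we have $\log L=I+\frac\rho2\sum_{i\le d}(U_i^2-V_i^2)$, with $U_i,V_i$ independent standard normal variables. Its variance is $d\rho^2$. By passing to subsequences, it suffices to treat three cases.

If $d\rho^2\to\infty$, the central limit theorem gives $P(L\ge\eta n)=\pr[\mathcal N(0,1)\le t_n]+o(1)$ for each fixed $\eta$. Theorem~\ref{th:weak}, with $\eta$ large and with $\eta$ small, gives the formula for $\Rs_n$. If $d\to\infty$ and $d\rho^2$ is bounded, then $L$ is tight and $t_n\to-\infty$, so $\Rs_n\to1$.

If $d$ is fixed, then $\log L-I$ is tight. Theorem~\ref{th:weak} settles the cases $I-\log n\to\pm\infty$, in which $t_n\to\pm\infty$. Suppose that $I-\log n$ is bounded. Then $t_n$ is bounded, and Theorem~\ref{th:weak} gives weak recovery. Write $|\rho|=2r/(1+r^2)$ with $0<r<1$. By Mehler's formula, the squared singular values of $T$ are $n(1-r^2)^dr^{2(j_1+\dots+j_d)}$ with $j_i\ge0$. Hence $\|T\|_4^4=n^2e^{-I}=\Theta(n)$ and $\|T\|^2\le2^dne^{-I}=O(1)$. If $P(B)\to1$, then $\|T-T_B\|_4^4\le\|T\|^2nP(B^c)=o(n)$. So \eqref{eq:crit} fails, and strong recovery is impossible.
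\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:items}]
Let $N_y$ be the number of occurrences of $y$ in $X$, so that $L=N_y/(mw_y)$. Put $\lambda=nm\sum_yw_y^2=O(1)$. In the basis $\Ind_y/\sqrt{w_y}$, the entries of $T^*T$ are $\frac nm\E\sqrt{N_yN_u}$. They equal $nw_y$ on the diagonal and are at most $nmw_yw_u$ off it. Thus $\|T\|^2\le\lambda+o(1)$ and $\|T\|_4^4\le n\lambda/m+\lambda^2=o(n)$, which proves sufficiency.

For necessity, take the bounded function $\psi(y)=\sqrt{nmw_y}$, whose squared norm is $\lambda$. If $P(B)\to1$, then, since $N_Y=1$ with probability $1-o(1)$,
\[
\langle1,T_B\psi\rangle=\E_P\big[nmw_YN_Y^{-1/2}\Ind_B\big]=\lambda-o(1).
\]
So \eqref{eq:crit} fails whenever $\limsup\lambda>1$.
\end{proof}

\end{document}
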